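\documentclass{amsart}
\usepackage{amssymb}
\renewcommand\thesubsubsection{\thesection.\arabic{subsubsection}}
\makeatletter\@addtoreset{subsubsection}{section}\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cE{\mathcal E}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\Pic{Pic}

\begin{document}
\title[Complete intersections and compactifications]{Complete intersections as irreducible compactifications of affine spaces}
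\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which smooth complete intersections compactify an affine space with second Betti number one. In any manifold whose Picard group has a very ample generator, only linear sections and quadrics can do so.

For the Grassmann varieties $\Gr(2,N)$ we determine all the families containing a compactification, and all the sections compactifying a homology cell. Every smooth linear section of codimension at most three compactifies an affine space. Special sections of codimension four do so when $N$ is even, and no section of higher codimension does.

As a consequence, the Jacobian of every smooth plane curve is isogenous to the intermediate Jacobian of a Fano compactification of an affine space with $b_2=1$.
\end{abstract}

\maketitle

\section{Introduction}

Problem~27 of Hirzebruch's list~\cite{Hi} asks for all the compact complex manifolds with $b_2=1$ which contain $\C^n$ as the complement of an analytic subset. They are called \emph{irreducible compactifications}, and the projective ones are Fano varieties. In dimension three the projective ones are $\P^3$, the quadric, the quintic del Pezzo threefold and some Fano threefolds of genus~$12$. This is the outcome of work by Furushima, Nakayama, Peternell, Schneider and Prokhorov, see~\cite{Fu}. In dimension four, Prokhorov~\cite{Pr} settled the case of index three, and Prokhorov and Zaidenberg~\cite{PZ} showed that the Mukai fourfolds of genus~$10$ are compactifications. Fu and Montero~\cite{FM} classified the compactifications of index at least $n-2$ to which the translations of $\C^n$ extend.

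In higher dimension, examples and obstructions are both scarce. Le Barbier Gr\"unewald~\cite{LB} introduced the varieties of reductions for symmetric pairs in the hope of finding new examples, having observed that those beyond the homogeneous spaces seemed to come in finite lists. We take up the same question for the most common Fano varieties with $b_2=1$, the complete intersections. We obtain an obstruction valid in any ambient variety, and a classification in the Grassmann varieties of lines which produces new infinite series.

\subsubsection{Homology cells}
Our obstructions are topological, so they apply to a wider class of varieties.

\begin{definition}
A projective manifold $X$ \emph{compactifies a homology cell} if it contains a divisor $D$ such that $X\setminus D$ has the integral homology of a point.
\end{definition}

A projective compactification of $\C^n$ has this property, whether the isomorphism with $\C^n$ is algebraic or only analytic. The isomorphisms we construct are all algebraic.

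\subsubsection{Equations of higher degree}
A quadric becomes an affine space when a tangent hyperplane is removed. Nothing of the kind happens for any other section by a hypersurface of degree at least two.

\begin{theorem*}[\ref{th:degree}, \ref{co:degree}]
Let $M\subset\P^r$ be an irreducible variety of dimension $n+1\ge2$, and $X$ a smooth section of $M$ by a hypersurface of degree $d\ge2$. Unless $d=2$ and $M$ is a linear space,
\[
H_n(X\setminus H,\Q)\ne0
\]
for every hyperplane $H$ not containing $M$.

Consequently, in a projective manifold whose Picard group has a very ample generator, a smooth complete intersection of dimension at least three which compactifies a homology cell is a linear section or a quadric.
\end{theorem*}

No assumption is made on the singularities of $X\cap H$. The theorem settles Hirzebruch's problem for complete intersections in projective spaces and for Gushel--Mukai varieties. For complete intersections in a homogeneous space of Picard number one, it reduces the problem to linear sections.

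\subsubsection{Sections of Grassmann varieties of lines}
Let $V$ be a vector space of dimension $N\ge5$. A space $C\subset\Lambda^2V^*$ of skew forms defines a linear section $X_C$ of $\Gr(2,V)$, whose points are the planes isotropic for every form in $C$.

\begin{theorem*}[\ref{th:three}, \ref{pr:four}, \ref{th:obstruction}]
Let $X$ be a smooth complete intersection of codimension $c$ and dimension $n\ge3$ in $\Gr(2,V)$. Then $X$ compactifies a homology cell if, and only if, it is a linear section $X_C$ and one of the following holds:
\begin{enumerate}
\item $c\le3$;
\item $c=4$, $N$ is even, and $V$ has a subspace of codimension two on which every form of $C$ is degenerate.
\end{enumerate}
In case~\textup{(1)}, $X$ is an irreducible compactification of $\C^n$. In case~\textup{(2)}, the complement of a suitable hyperplane section is contractible, and $X$ is an irreducible compactification of $\C^n$ as soon as $C$ has an isotropic subspace of dimension $N/2$.
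\end{theorem*}

Smooth sections of the last kind exist for every even $N$, while the general section of codimension four does not satisfy~(2). Hence a family of complete intersections in $\Gr(2,N)$ contains a compactification of $\C^n$ exactly when it consists of linear sections with $c\le3$, or with $c=4$ and $N$ even. Rationality holds much further: by a theorem of Severi, the general linear section is rational for $c\le N-2$, see~\cite{BCV}.

For $N=5$, case~(1) was known~\cite{Fu,Pr,FM}. For $c\le2$ it is to be expected from the large automorphism groups found by Piontkowski and Van de Ven~\cite{PV}. Our construction uses no automorphism of $X$.

\subsubsection{Hodge structures of compactifications}
As far as we know, the projective irreducible compactifications described so far have only classes of type $(p,p)$ in their cohomology. This is not a general rule.

\begin{corollary*}[\ref{co:hodge}]
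Let $a\ge3$. The Jacobian of every smooth plane curve of degree $a$ is isogenous to the intermediate Jacobian of an irreducible compactification of $\C^{4a-7}$. The transcendental cohomology of every smooth determinantal surface of degree $a$ in $\P^3$ occurs in an irreducible compactification of $\C^{4a-8}$.
\end{corollary*}

The link between sections of codimension three and plane curves is due to Donagi~\cite{Do}. The new point is that these sections contain an affine space.

\subsubsection{Deformations with fixed boundary}
Our obstructions come from deforming $X$ while keeping its boundary $D$ fixed. The complement of $D$ does not change as long as $X$ stays smooth. If this complement has no homology, the deformation therefore cannot acquire an isolated singular point outside $D$. For an equation of degree at least two, we can always produce such a point. For linear sections of $\Gr(2,N)$, the absence of such points forces the Pfaffian variety dual to $D$ to be a cone.

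The tools on vanishing cycles go back to Lefschetz, see~\cite{Vo,Lo}. Deformations were used to bound Betti numbers of affine hypersurfaces by Siersma and Tib\u ar~\cite{ST}. Our counting formula~(\ref{pr:count}) is a variant of a computation by Borisov~\cite{Bo}.

Two questions are left open. We do not know whether every contractible variety arising in case~(2) is an affine space. We do not classify the linear sections of the other homogeneous spaces, although they are constrained by~(\ref{th:linear}).

\tableofcontents

\section{Deformations with fixed boundary}

Homology has rational coefficients unless otherwise stated.

\subsubsection{Families of complete intersections}
Let $M\subset\P^r$ be an irreducible variety of dimension $n+c$, with $n,c\ge1$, and let $M_o$ be its smooth locus. We fix positive degrees $d_1,\dots,d_c$ and put
\[
\cS=\bigoplus_{i=1}^c H^0(M,\cO(d_i)).
\]
For $s\in\cS$, let $X_s\subset M$ be the zero scheme of $s$. A point $x\in X_s$ is \emph{regular} if $x\in M_o$ and the differentials of the $s_i$ are independent at $x$. Otherwise it is \emph{singular}. Let $\cS_o$ be the Zariski open set of those $s$ for which $X_s$ has no singular point. We assume that it is not empty.

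By an \emph{isolated singular point} we always mean one lying in $M_o$. It is an isolated complete intersection singularity of dimension $n$. A \emph{node} is such a point of type $A_1$, and a \emph{cusp} is one of type $A_2$.

Let $J$ be the variety of pairs $(s,x)$ where $x\in M_o$ is a singular point of $X_s$. The $1$-jets of the $s_i$ at $x$ can be prescribed at will. Hence $J$ is irreducible, of dimension $\dim\cS-1$. The pairs for which $x$ is a node form an open subset $J_o$.

\begin{lemma}\label{le:nodes}
If some $X_s$ has an isolated singular point, then $J_o$ is dense in $J$.
\end{lemma}

\begin{proof}
The projection $J\to\cS$ is quasi-finite at one point, so it is unramified at a general point $(s,x)$. There the differentials of the $s_i$ have rank $c-1$, and $X_s$ is locally a hypersurface $g=0$ in a smooth germ. The fibre of $J\to\cS$ is defined by $g$ and its partial derivatives. It is a reduced point only if $x$ is a node.
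\end{proof}

\subsubsection{Review of vanishing cycles}\label{ss:vanishing}
We refer to~\cite{Lo} for Milnor fibres. Let $x$ be an isolated singular point of $X_s$. Choose a small closed ball $B\subset M_o$ around $x$, so that $X_s$ is regular along $\partial B$ and transverse to it. Then choose a small open ball $W\subset\cS$ around $s$ on which these two properties persist. Over the connected set $W\cap\cS_o$, the pairs $(X_t,X_t\cap B)$ form a locally trivial family, and $X_t\cap B$ is the Milnor fibre of $x$.

If $x$ is a node, then $H_n(X_t\cap B)$ is generated by a sphere, whose class in $H_n(X_t)$ is the \emph{vanishing cycle}. Whether this class is zero does not depend on $t$, and is a locally constant property of $(s,x)\in J_o$. Since $J_o$ is connected, either all vanishing cycles are zero or none is.

\begin{definition}
The family $\cS$ is \emph{essential} if no vanishing cycle is zero.
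\end{definition}

\begin{lemma}\label{le:essential}
The family $\cS$ is essential in each of the following cases:
\begin{enumerate}
\item some $X_s$ has a cusp;
\item $M$ is smooth and $H^n(M)\to H^n(X_s)$ is not onto for $s\in\cS_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $B$ and $W$ at the cusp. The intersection form on its Milnor fibre has determinant $3$ or $1$, according to the parity of $n$. Hence $H_n(X_t\cap B)\to H_n(X_t)$ is injective. By~(\ref{le:nodes}) some member of $W$ has a node inside $B$. Its sphere belongs to a basis of the Milnor lattice of the cusp, so its vanishing cycle is not zero.

(2) Suppose that there are nodes and that their vanishing cycles are zero. The image of $J$ is the hypersurface $\cS\setminus\cS_o$, whose general member has only nodes. By the Picard--Lefschetz formula, $\pi_1(\cS_o)$ acts trivially on $H^n(X_s)$. By the theorem of the fixed part~\cite[4.1.1]{De}, every invariant class comes from the total space of the family over $\cS$. This total space is a vector bundle over $M$, so $H^n(M)\to H^n(X_s)$ is onto.
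\end{proof}

\subsubsection{Fixing the boundary}
Let $s\in\cS_o$, and let $\eta$ be a non-zero section of $\cO_M(1)$ with zero locus $H$. Let $T\subset\cS$ be the affine space of those $t$ for which $t-s$ is divisible by $\eta$. For $t\in T$, the intersection $D=X_t\cap H$ does not depend on $t$.

\begin{proposition}\label{pr:boundary}
With these notations:
\begin{enumerate}
\item The varieties $X_t\setminus D$ form a differentiable fibre bundle over $T\cap\cS_o$.
\item If $\cS$ is essential and $H_n(X_s\setminus D)=0$, then no $X_t$ with $t\in T$ has an isolated singular point outside $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a Hermitian metric on $M_o$. Let $\dot t$ be a tangent vector to $T\cap\cS_o$ at $t$, and let $x\in X_t$. There is a unique $v\in T_xM$ orthogonal to $T_xX_t$ such that $d_xt(v)=-\dot t(x)$. This defines a connection on the smooth proper family $(X_t)$. Since $\dot t$ vanishes on $D$, so does $v$. Parallel transport therefore fixes $D$ pointwise, and it trivializes the family of complements locally.

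(2) Suppose that $X_t$ has such a point, and take $B$ and $W$ around it, with $B\cap H=\emptyset$. By~(\ref{le:nodes}) some member of $W$ has a node inside $B$. Thus $H_n(X_u\cap B)\to H_n(X_u)$ is non-zero for one $u\in W\cap\cS_o$, hence for all of them. We may take $u\in T$, because $T\cap\cS_o$ is dense in $T$. The map factors through $H_n(X_u\setminus D)$, which is zero by~(1). This is a contradiction.
\end{proof}

\section{Obstructions in an arbitrary ambient variety}

\subsubsection{Equations of higher degree}

\begin{theorem}\label{th:degree}
Let $M\subset\P^r$ be an irreducible variety of dimension $n+1\ge2$, and let $s$ be a section of $\cO_M(d)$, $d\ge2$, whose zero scheme $X$ is a smooth divisor. Assume that $d\ge3$ or that $M$ is not a linear space. Then $H_n(X\setminus H)\ne0$ for every hyperplane $H$ not containing $M$.
\end{theorem}

\begin{proof}
Since $X$ is a smooth Cartier divisor, it lies in $M_o$, and $s\in\cS_o$. Let $\eta$ be an equation of $H$, and $D=X\cap H$.

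We first show that $\cS$ is essential, by producing a cusp. At a general point of $M\setminus H$, choose affine linear functions $y_0,\dots,y_n$ which are local coordinates. If $d\ge3$, we take the equation $y_0^3+y_1^2+\dots+y_n^2$. If $d=2$, then $M$ is not linear and its second fundamental form is not zero. Hence some affine linear function $\ell$ vanishes on $M$ to order exactly two at our point. For a general choice of the $y_i$, the monomial $y_0^2$ occurs in its expansion, and we take $y_0\ell+y_1^2+\dots+y_n^2$.

By~(\ref{pr:boundary}), it remains to find a form $g$ of degree $d-1$ such that $X_{s+\eta g}$ has an isolated singular point outside $D$.

Consider the closed set of points $z\in D$ where $d\eta=\mu(z)\,ds$ on $T_zM$, for some $\mu(z)$. As $ds$ does not vanish, $\mu$ is a regular section of the negative line bundle $\cO(1-d)$ on this set. It vanishes on every component of positive dimension. Hence the set $Z$ of points where $\mu\ne0$ is finite.

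At a point $z\in D$, the differential of $s+\eta g$ is $ds+g(z)\,d\eta$. Therefore $X_{s+\eta g}$ is regular along $D$ as soon as
\begin{equation}\label{eq:avoid}
1+g(z)\mu(z)\ne0\qquad\text{for all }z\in Z.
\end{equation}

Let $x$ be a general point of $M_o\setminus H$. The forms $g$ for which $X_{s+\eta g}$ is singular at $x$ make up a non-empty affine space. Its direction is the space of forms whose $1$-jet on $M$ vanishes at $x$. We claim that, for each $z\in Z$, one of the latter forms is non-zero at $z$. If $d\ge3$, a power of a linear form will do. If $d=2$, we need $z$ to lie outside the embedded tangent space to $M$ at $x$. This holds for general $x$ unless $M$ is a cone with vertex $z$, and a cone which is smooth at its vertex is linear.

Thus a general $g$ in this affine space satisfies~\eqref{eq:avoid}. The singular points of $X_{s+\eta g}$ then form a projective set which misses $H$. This set is finite, and it contains $x$.
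\end{proof}

\begin{lemma}\label{le:hyperplane}
Let $M$ be a projective manifold whose Picard group is generated by a very ample bundle $\cO(1)$, and $X\subset M$ a smooth complete intersection of dimension $n\ge3$. If $D$ is a divisor and $X\setminus D$ is a homology cell, then $D$ is cut out by a section of $\cO_M(1)$.
\end{lemma}

\begin{proof}
By duality, $H_j(X,D;\Z)=H^{2n-j}(X\setminus D,\Z)$ vanishes for $j<2n$. Hence the components of $D$ form a basis of $H_{2n-2}(X,\Z)$. By the Lefschetz theorem $\Pic X$ is generated by $\cO(1)$, so $D$ is irreducible and belongs to $|\cO_X(1)|$. The Koszul complex shows that $H^0(\cO_M(1))\to H^0(\cO_X(1))$ is onto, by Kodaira vanishing and because $H^1(\cO_M)=0$.
\end{proof}

\begin{corollary}\label{co:degree}
Let $M$ and $X$ be as in~\textup{(\ref{le:hyperplane})}. If $X$ compactifies a homology cell, then either all its equations are linear, or $X$ is a quadric hypersurface in a linear space.
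\end{corollary}

\begin{proof}
Embed $M$ by the complete system $|\cO(1)|$. Suppose that one equation has degree at least two, and let $M'$ be the zero set of the other ones. Every component of $M'$ meets $X$. Moreover $M'$ is smooth along $X$, and $X$ is connected. Hence $M'$ is irreducible, and we apply~(\ref{le:hyperplane}) and~(\ref{th:degree}).
\end{proof}

Gushel--Mukai varieties are quadric sections of linear sections of the cone over $\Gr(2,5)$. Since $M$ may be singular in~(\ref{th:degree}), none of those of dimension at least three compactifies a homology cell.

\subsubsection{Linear sections}
Assume now that $M$ is smooth and that all the $d_i$ equal~$1$. For a subspace $A\subset H^0(M,\cO(1))$, let $X_A$ be its zero scheme. We say that $X_A$ is \emph{smooth} when the equations in a basis of $A$ have independent differentials at each of its points.

\begin{theorem}\label{th:linear}
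Let $X_C$ be a smooth linear section of codimension $c$, and assume that $\cS$ is essential. Let $C'=C\oplus\C\eta$ and $D=X_{C'}$, and assume that $H_n(X_C\setminus D)=0$. Then there is a finite set $\Sigma\subset\eta+C$ with the following property: for a hyperplane $\Lambda\subset C'$, the section $X_\Lambda$ is smooth if, and only if, $\Lambda\cap\Sigma=\emptyset$.
\end{theorem}

\begin{proof}
Let $Z$ be the closed set of points $z\in D$ where the differential of some non-zero element of $C'$ vanishes. Since $X_C$ is smooth, exactly one such element $\omega_z$ lies in $\eta+C$. The map $z\mapsto\omega_z$ is a morphism from a projective set to an affine space, so its image $\Sigma$ is finite.

If $\Lambda$ contains $\omega_z$, then $X_\Lambda$ is singular at $z$. Suppose that $\Lambda$ misses $\Sigma$, so that $X_\Lambda$ is regular along $D$. Choose $\eta'\in C'\setminus(C\cup\Lambda)$. It cuts out $D$ on both $X_C$ and $X_\Lambda$. The singular set of $X_\Lambda$ misses the ample divisor $\eta'=0$, so it is finite. A basis of $\Lambda$ is obtained by adding multiples of $\eta'$ to a basis of $C$. By~(\ref{pr:boundary}), the singular set is empty.
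\end{proof}

\section{Linear sections of Grassmann varieties of lines}

From now on $M=\Gr(2,V)$, where $\dim V=N=2a+\epsilon\ge5$ and $\epsilon\in\{0,1\}$. We write $\kappa(\omega)$ for the corank of a form $\omega\in\Lambda^2V^*$, and $C$ for a space of forms of dimension $c$. We put $n=2N-4-c$.

\subsubsection{Review of Pfaffian varieties}\label{ss:pfaffian}
The differential of $\omega$ vanishes at an isotropic plane exactly when this plane lies in $\ker\omega$. Hence $X_C$ is smooth if, and only if, no kernel of a non-zero form of $C$ contains a $C$-isotropic plane; compare~\cite{BC}.

For a space of forms $A$, let $I_A\subset\C[A]$ be the ideal generated by the Pfaffians of order $2a$. There is one such Pfaffian if $N$ is even, and there are $N$ of them if $N$ is odd. They have degree $a$. The scheme $Y_A\subset\P(A)$ they define is supported on the forms of corank at least $\epsilon+2$. Put $e=2\epsilon+1$. We use two standard facts.

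\begin{itemize}
\item[(P1)] Every component of the zero set of $I_A$ has codimension at most $e$ in $A$. If the codimension is $e$, then $\C[A]/I_A$ is a Gorenstein ring, and the Pfaffians are linearly independent. For odd $N$ this is the theorem of Buchsbaum and Eisenbud~\cite{BE}.
\item[(P2)] Let $\omega\in A$ have kernel $K$ of dimension $\kappa\ge2$, and let $\rho\colon A\to\Lambda^2K^*$ be the restriction. Splitting off an invertible block near $\omega$ leaves a skew matrix of size $\kappa$, which vanishes at $\omega$ and has differential $\rho$. Its Pfaffians of order $\kappa-\epsilon$ generate $I_A$ locally.
\end{itemize}

By~(P2), the ideal $I_A$ has order at least $(\kappa-\epsilon)/2$ at $\omega$. If $\kappa=\epsilon+2$ and $\rho$ is onto, then $Y_A$ is smooth of codimension $e$ at $\omega$, with embedded tangent space $\P(\ker\rho)$.

\begin{lemma}\label{le:kernel}
Assume that $X_C$ is smooth, and let $\omega\in C\setminus\{0\}$ have corank $\kappa\ge2$. Then:
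\begin{enumerate}
\item The map $\rho\colon C\to\Lambda^2K^*$ has rank at least $2\kappa-3$. Hence $2\kappa-3\le c-1$, and the non-zero forms of corank $\kappa$ have codimension at least $2\kappa-3$ in $C$.
\item The ideal $I_C$ has order exactly $(\kappa-\epsilon)/2$ at $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms in $\rho(C)$ have no common zero on $\Gr(2,K)$, which has dimension $2\kappa-4$. This gives the bound on the rank. The rest of~(1) follows, since $\ker\rho$ contains $\omega$ as well as the tangent space to the set of forms of corank $\kappa$.

Let $\beta$ have maximal rank in $\rho(C)$. If some $\beta'\in\rho(C)$ were non-zero on $\ker\beta$, then $\beta+t\beta'$ would have larger rank for small $t\ne0$. So $\ker\beta$ is $C$-isotropic, and its dimension is at most one. Thus some Pfaffian of order $\kappa-\epsilon$ of $\beta$ is non-zero, which proves~(2).
\end{proof}

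\begin{corollary}\label{co:smooth}
If $N$ is even and $2\le c\le5$, then $X_C$ is smooth if, and only if, $Y_C$ is a smooth hypersurface.
\end{corollary}

\begin{proof}
Either condition excludes non-zero forms of corank at least four. At a form of corank two, $Y_C$ is smooth exactly when the kernel is not $C$-isotropic.
\end{proof}

\subsubsection{A counting formula}
We write $[Z]$ for the class of $Z$ in the Grothendieck ring of varieties, and $q=[\C]$. For a constructible set of forms $A$, put
\[
\sigma(A)=\sum_{k}\bigl[\{\omega\in A\mid\kappa(\omega)=k\}\bigr]\,q^k.
\]

\begin{proposition}\label{pr:count}
For every linear space of forms $A$,
\[
[\GL_2]\,[X_A]=q^{N-\dim A}\sigma(A)-(q^{N+1}+q^N-q),
\]
where $q$ is inverted if $\dim A>N$.
\end{proposition}

\begin{proof}
Let $V_j$ be the set of $u\in V$ for which the space $Au=\{\omega(u,\cdot)\mid\omega\in A\}$ has dimension $j$. Counting the pairs $(\omega,u)$ with $u\in\ker\omega$ in two ways gives $\sigma(A)=\sum_j[V_j]\,q^{\dim A-j}$. The pairs $(u,v)$ on which $A$ vanishes therefore have class
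\[
\sum_j[V_j]\,q^{N-j}=q^{N-\dim A}\sigma(A).
\]
Among them, the dependent pairs have class $q^{N+1}+q^N-q$, and the other ones are the bases of the planes in $X_A$.
\end{proof}

\subsubsection{Affine charts}\label{ss:chart}
Let $V'\subset V$ have codimension two, and let $e_1,e_2$ span a supplementary plane. The form $\eta=e_1^*\wedge e_2^*$ has kernel $V'$. The complement of the divisor $H_\eta$ it defines is the affine space $V'\times V'$, where $(u,w)$ stands for the plane $\langle e_1+u,e_2+w\rangle$. In this chart, a form $\omega$ becomes the function
\[
f_\omega(u,w)=\omega(e_1+u,e_2+w).
\]
These functions are exactly the sums of an affine linear function and of a function $\beta(u,w)$ with $\beta\in\Lambda^2V'^*$. When $N$ is even,
\begin{equation}\label{eq:pfaffian}
\Pf(\omega+\lambda\eta)=\Pf(\omega)+\lambda\Pf(\omega|_{V'}).
\end{equation}

\section{Construction of compactifications}

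\subsubsection{Codimension at most three}
We look for a chart in which the equations are triangular.

\begin{lemma}\label{le:vectors}
Assume that $c=3$ and that $X_C$ is smooth. There are a non-zero form $\omega\in C$ and a vector $v\in\ker\omega$ with the following properties:
\begin{enumerate}
\item the space $Cv\subset V^*$ has dimension two;
\item its annihilator $V'$ contains a vector $v'\notin\ker\omega$ such that $\omega(v',V')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(\ref{le:kernel}), the non-zero forms of $C$ have corank at most two. We claim that no vector $v\ne0$ lies in the kernels of all the forms of a pencil in $C$. If $N$ is even, the pencil would be a line in the smooth plane curve $Y_C$, of degree $a\ge3$. If $N$ is odd, one of its members would be degenerate on $V/\C v$, and would have corank at least three. Hence~(1) holds for every non-zero vector in the kernel of a non-zero form. Note that $v\in V'$.

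Let $N$ be even. Take any $\omega$ of corank two and any non-zero $v\in\ker\omega$. Since $\ker\omega$ is not $C$-isotropic, $\ker\omega\cap V'=\C v$. The kernel of $\omega|_{V'}$ contains $v$ and has even dimension. Any of its vectors outside $\C v$ can serve as $v'$.

Let $N$ be odd. Every non-zero $\omega\in C$ has corank one. Its kernel is spanned by the vector $v(\omega)$ of its signed Pfaffians, which is homogeneous of degree $a$. The form $\omega$ is symplectic on $V/\C v(\omega)$. Let $\omega^{-1}$ be the inverse form on the dual space, which contains $Cv(\omega)$. For $\alpha,\beta\in C$, the expression
\[
\omega^{-1}\bigl(\alpha(v(\omega),\cdot),\,\beta(v(\omega),\cdot)\bigr)
\]
is alternating in $\alpha$ and $\beta$, and vanishes for $\alpha=\omega$. It is thus equal to $F(\omega)\det(\omega,\alpha,\beta)$, where $F$ is regular on $C\setminus\{0\}$ and homogeneous of degree $2a-2>0$. So $F$ is a polynomial, and it has a zero $\omega\ne0$.

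For this form, and $v=v(\omega)$, the plane $Cv$ is isotropic for $\omega^{-1}$. Choose $v'$ such that $\omega(v',\cdot)$ is a non-zero element of $Cv$. Then $\omega(v',V')=0$, and the isotropy of $Cv$ gives $v'\in V'$.
\end{proof}

\begin{theorem}\label{th:three}
Every smooth linear section of $\Gr(2,N)$ of codimension at most three has a hyperplane section whose complement is an affine space.
\end{theorem}

\begin{proof}
Assume first that $c=3$, and take $\omega$, $v$, $v'$ and $V'$ as in~(\ref{le:vectors}). Choose a basis $\omega_1,\omega_2,\omega_3=\omega$ of $C$, and vectors $e_1,e_2$ with $\omega_i(v,e_j)=\delta_{ij}$ for $i,j\le2$. Let $f_1,f_2,f_3$ be the corresponding functions on the chart $V'\times V'$.

Since $\omega_i(v,V')=0$, translation by $(xv,yv)$ adds $-y$ to $f_1$, adds $x$ to $f_2$, and preserves $f_3$. One of the numbers $\omega(v',e_2)$ and $\omega(e_1,v')$ is non-zero. Accordingly, translation by $(zv',0)$ or by $(0,zv')$ adds $\gamma z$ to $f_3$, with $\gamma\ne0$. Complete these three directions to a basis of $V'\times V'$, with coordinates $(x,y,z,\xi)$. Then
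\[
f_1=-y+\varphi_1(z,\xi),\qquad f_2=x+\varphi_2(z,\xi),\qquad f_3=\gamma z+\varphi_3(\xi)
\]
for some polynomials $\varphi_i$. Hence $(f_1,f_2,f_3,\xi)$ is a system of polynomial coordinates on the chart, and $X_C\setminus H_\eta$ is an affine space.

If $c<3$, Bertini's theorem gives a space of dimension three containing $C$ and defining a smooth section. In the coordinates just constructed for it, $X_C\setminus H_\eta$ is a linear subspace.
\end{proof}

\subsubsection{Codimension four}
In the rest of this section $N=2a$ is even.

\begin{definition}
A space of forms $C$ is \emph{special} if $V$ has a subspace $V'$ of codimension two on which every form of $C$ is degenerate.
\end{definition}

\begin{proposition}\label{pr:four}
Assume that $c=4$ and that $X_C$ is smooth.
\begin{enumerate}
\item If $C$ is special, then $X_C$ has a hyperplane section with contractible complement.
\item If $C$ has an isotropic subspace of dimension $a$, then $C$ is special, and $X_C$ has a hyperplane section whose complement is an affine space.
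\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use the chart attached to $V'$. The functions $f_\omega$ define a map $f$ from $V'\times V'$ to the dual space of $C$. Its fibre over $t$ is $X_{C_t}\setminus H_\eta$, where $C_t=\{\omega-t(\omega)\eta\mid\omega\in C\}$. By~\eqref{eq:pfaffian}, $Y_{C_t}$ is isomorphic to $Y_C$. By~(\ref{co:smooth}), every $X_{C_t}$ is smooth. So $f$ is a fibre bundle, by~(\ref{pr:boundary}). Its base and its total space are affine spaces, hence its fibre is contractible.

(2) Let $V_0$ be the isotropic subspace, and choose $V'=V_0\oplus V_1$ of codimension two. Every form of $C$ is degenerate on $V'$, since $2\dim V_0>\dim V'$. In the chart,
\[
f_\omega(u_0+u_1,w_0+w_1)=f_\omega(u_1,w_1)+\omega(e_1+u_1,w_0)+\omega(u_0,e_2+w_1).
\]
This is affine linear in $(u_0,w_0)$. Suppose that its linear part vanishes for some $(u_1,w_1)$ and some $\omega\ne0$. Then the pairing defined by $\omega$ between $V/V_0$ and $V_0$ has corank at least two. The determinant of this pairing is $\pm\Pf(\omega)$, so $Y_C$ is singular at $\omega$, contrary to~(\ref{co:smooth}).

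The four linear parts are thus independent everywhere, and $X_C\setminus H_\eta$ is a torsor under a vector bundle over the affine space $V_1\times V_1$. The torsor has a section because the base is affine, and the bundle is trivial by the Quillen--Suslin theorem.
\end{proof}

Special spaces are constrained by the next lemma, which uses the rank two bundle of a Pfaffian representation~\cite{Be}.

\begin{lemma}\label{le:picard}
Let $C$ be special, and assume that $Y=Y_C$ is a smooth hypersurface of dimension at least two. Then $\Pic Y$ is not generated by $\cO(1)$.
\end{lemma}

\begin{proof}
The cokernel $\cE$ of the tautological map $V\otimes\cO(-1)\to V^*\otimes\cO$ on $\P(C)$ is a vector bundle of rank two on $Y$, whose fibre at $\omega$ is $(\ker\omega)^*$. This resolution gives $H^0(\cE)=V^*$ and $H^0(\cE(-1))=0$.

By~\eqref{eq:pfaffian}, the derivative of the Pfaffian in the direction $\eta=e_1^*\wedge e_2^*$ vanishes on $C$. By~(P2), $\eta$ vanishes on $\ker\omega$ for all $\omega\in Y$. So the sections $e_1^*$ and $e_2^*$ generate a subsheaf of rank one in $\cE$. Its saturation is reflexive, hence is a line bundle, and it has two independent sections. If it were $\cO(j)$, we would have $j\ge1$ and $H^0(\cE(-1))\ne0$.
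\end{proof}

\begin{remark}
For $c=4$, being special is a proper closed condition. It is closed because $V'$ varies in a projective variety. If $a\ge4$, a very general hyperplane section of a smooth Pfaffian threefold has its Picard group generated by $\cO(1)$, by the Noether--Lefschetz theorem~\cite{Mo}. By~(\ref{le:picard}) it is not special. If $a=3$, the restriction of a special $C$ to $V'$ lies in a three-dimensional subspace of a quadric cone in $\Lambda^2V'^*$. Choosing $V'$, this subspace and $C$ in turn gives at most $8+3+32=43$ parameters, out of $44$.
\end{remark}

\section{Obstruction in codimension at least four}

In this section $X_C$ is smooth, with $c\ge4$ and $n\ge3$, and it compactifies a homology cell $U$. By~(\ref{le:hyperplane}) we have $U=X_C\setminus X_{C'}$, where $C'=C\oplus\C\eta$ for some form $\eta$, of unknown rank. We are free to replace $\eta$ by any element of $\eta+C$. We put $Y=Y_C$ and $Y'=Y_{C'}$.

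\subsubsection{Preliminary facts}

\begin{lemma}\label{le:cusp}
The family of linear sections of codimension $c$ is essential.
\end{lemma}

\begin{proof}
We construct a cusp at the origin of a chart $V'\times V'$. Let $\beta\in\Lambda^2V'^*$ have maximal rank. The radical of the quadratic form $Q(u,w)=\beta(u,w)$ has dimension at most two, and consists of dependent pairs. Since $\dim V'\ge3$, there is an independent pair $k$ with $Q(k)=0$. The linear form $\ell_1=d_kQ$ is non-zero and vanishes at $k$.

On $\ker\ell_1/\C k$, the radical of $Q$ has dimension at most $2\le c-2$. We can therefore complete $\ell_1$ to independent linear forms $\ell_1,\dots,\ell_{c-1}$, on whose common kernel $Q$ has radical exactly $\C k$. Choose $\beta'\in\Lambda^2V'^*$ with $\beta'(k)\ne0$. The equations
\[
\ell_1+\beta'=\ell_2=\dots=\ell_{c-1}=0
\]
define a smooth germ, on which the Hessian of $Q$ has corank one. Along an arc $tk+t^2k'+\cdots$ in this germ we have $\ell_1(k')=-\beta'(k)$, and so $Q=-\beta'(k)\,t^3+\cdots$. Hence $Q=0$ defines a cusp in this germ, and~(\ref{le:essential}) applies.
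\end{proof}

\begin{lemma}\label{le:structure}
The ideals $I_C$ and $I_{C'}$ are radical, of codimension $e$. The scheme $Y$ is not empty, and the forms of corank $\epsilon+2$ are dense in it. Both $Y$ and $Y'$ are smooth at these forms. They are irreducible, except possibly when $c=4$ and $N$ is odd.
\end{lemma}

\begin{proof}
By~(P1) and~(\ref{le:kernel}), $Y$ has pure dimension $c-1-e\ge0$, and the forms of corank at least $\epsilon+4$ have codimension at least four in it. At a form of corank $\epsilon+2$, the space $\Lambda^2K^*$ has dimension $e=2\kappa-3$. So $\rho$ is onto, and both $Y$ and $Y'$ are smooth there.

Since $Y$ is a hyperplane section of $Y'$, each component of $Y'$ has codimension $e$ and contains a component of $Y$. The two graded rings are thus Cohen--Macaulay and generically reduced, hence reduced.

Outside the exceptional case, $\dim Y\ge1$. Then $Y$ is connected, being arithmetically Cohen--Macaulay, and normal by Serre's criterion. So it is irreducible. Every component of $Y'$ contains $Y$, and $Y'$ is smooth at the general point of $Y$. Hence $Y'$ is irreducible too.
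\end{proof}

In the rest of this section, we replace classes of varieties by their virtual Poincar\'e polynomials, which lie in $\Z[q^{1/2}]$. That of a non-empty constructible set has a positive leading coefficient. That of the homology cell $U$ is $q^n$, by Poincar\'e duality.

We have $\sigma(C')=\sigma(C)+(q-1)\sigma(\eta+C)$ and $[\GL_2]=q(q-1)(q^2-1)$. Subtracting the formulas~(\ref{pr:count}) for $C$ and $C'$ gives
\[
(q^2-1)\,q^n=q^{N-c-2}\bigl(\sigma(C)-\sigma(\eta+C)\bigr).
\]
As the zero form contributes $q^N$ to $\sigma(C)$, this reads
\begin{equation}\label{eq:balance}
\sigma(\eta+C)=q^{N-2}+\sigma(C\setminus\{0\}).
\end{equation}

\subsubsection{The dual of the boundary is a cone}

\begin{proposition}\label{pr:cone}
The variety $Y'$ is a cone over $Y$, with vertex in $\eta+C$.
\end{proposition}

\begin{proof}
By~(\ref{le:cusp}), Theorem~\ref{th:linear} applies and provides a finite set $\Sigma\subset\eta+C$.

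Let $\omega$ be a general point of a component of $Y'$. Its kernel $K$ has dimension two or three, and $\rho\colon C'\to\Lambda^2K^*$ is onto. Every element of $\Lambda^2K$ is decomposable. Hence a hyperplane $\Lambda\subset C'$ containing $\ker\rho$ consists of the forms vanishing on some plane $P\subset K$. As $\omega\in\Lambda$, the section $X_\Lambda$ is singular at $P$, and so $\Lambda$ meets $\Sigma$.

This holds for all the hyperplanes containing $\ker\rho$, so $\ker\rho$ itself meets the finite set $\Sigma$. One point of $\Sigma$ thus lies in the general embedded tangent space of our component. By generic smoothness of the projection from this point, the component is a cone with this vertex. If $Y'$ is irreducible, we are done.

There remains the case where $c=4$ and $N$ is odd. Then $Y'$ is a union of lines, say $d$ of them. It is connected and arithmetically Gorenstein. It is smooth along $Y$, which consists of $d$ forms of corank three. Let $m_p$ be the number of lines through a point $p\in Y'$, and $\delta=\sum_p(m_p-1)$. Then $[Y'\setminus Y]=dq-\delta$. The forms of corank at least five are singular points of $Y'$, so there are finitely many of them in $\eta+C$. Equation~\eqref{eq:balance} becomes
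\begin{multline*}
q^5+(q^3-q)(dq-\delta)+\sum_{\kappa(\omega)\ge5}\bigl(q^{\kappa(\omega)}-q^3\bigr)\\
=q^{N-2}+q(q^4-1)+(q^3-q)(q-1)d.
\end{multline*}
Comparing the coefficients of $q$, we find $\delta=d-1$. By~(\ref{le:tree}) all the lines pass through one point, which we may take outside $\P(C)$ since $Y'$ is smooth along $Y$.
\end{proof}

From now on $\eta$ denotes the vertex. Since both ideals are radical, $I_{C'}$ is generated by the pull-back of $I_C$ under the projection $\omega+\lambda\eta\mapsto\omega$.

\begin{proposition}\label{pr:rank}
The form $\eta$ has rank two.
\end{proposition}

\begin{proof}
Let $\omega\in C\setminus\{0\}$. The order of $I_{C'}$ at $\eta+\omega$ equals the order of $I_C$ at $\omega$. The former is at least $(\kappa(\eta+\omega)-\epsilon)/2$, and the latter is exactly $(\kappa(\omega)-\epsilon)/2$ by~(\ref{le:kernel}). Hence $\kappa(\eta+\omega)\le\kappa(\omega)$.

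Let $A_{ij}$ be the set of $\omega\in C\setminus\{0\}$ with $\kappa(\omega)=i$ and $\kappa(\eta+\omega)=j$. Equation~\eqref{eq:balance} now reads
\[
q^{\kappa(\eta)}-q^{N-2}=\sum_{i>j}[A_{ij}]\,(q^i-q^j).
\]
The right-hand side is zero or has a positive leading coefficient. Since $\kappa(\eta)\le N-2$, we must have $\kappa(\eta)=N-2$.
\end{proof}

\subsubsection{End of the classification}

\begin{theorem}\label{th:obstruction}
Let $X$ be a smooth complete intersection of codimension $c$ and dimension at least three in $\Gr(2,N)$, $N\ge5$, which compactifies a homology cell. Then $X$ is a linear section $X_C$. Moreover either $c\le3$, or $c=4$, $N$ is even and $C$ is special.
\end{theorem}

\begin{proof}
The degree of $X$ is a multiple of that of $\Gr(2,N)$, which is at least five. By~(\ref{co:degree}), $X$ is a linear section. We assume $c\ge4$ and keep the notations above. By~(\ref{pr:rank}), $V'=\ker\eta$ has codimension two, and we write $\eta=e_1^*\wedge e_2^*$ as in~\S\ref{ss:chart}.

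Let $N$ be even. Then $\Pf(\omega+\lambda\eta)=\Pf(\omega)$ on $C$, so $C$ is special by~\eqref{eq:pfaffian}. Suppose that $c\ge5$. The singular locus of $Y$ has codimension at least five in $\P(C)$. A general five-dimensional subspace of $C$ therefore defines a smooth threefold in $\P^4$, and this subspace is special as well. By the Lefschetz theorem, the Picard group of the threefold is generated by $\cO(1)$. This contradicts~(\ref{le:picard}).

Let $N$ be odd, and let $\omega\in Y$ have a kernel $K$ of dimension three. The vertex $\eta$ lies in the tangent space to $Y'$ at $\omega$, so it vanishes on $K$. This means that $\dim(K\cap V')\ge2$. As $V'$ has odd dimension $2a-1$, the form $\omega|_{V'}$ has corank at least three.

Hence the Pfaffians of order $2a-2$ of $\omega|_{V'}$ vanish on $Y$. They have degree $a-1$, whereas the radical ideal $I_C$ is generated in degree $a$. So they vanish identically on $C$. Now expand the Pfaffian of $\omega$ on $V'\oplus\C e_1$ along the row of $e_1$. We find that this generator of $I_C$ is zero, which contradicts the linear independence in~(P1).
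\end{proof}

Together with~(\ref{th:three}) and~(\ref{pr:four}), this proves the classification stated in the introduction. All these sections have $b_2=1$ by the Lefschetz theorem.

\section{Hodge structures of compactifications}

\subsubsection{Plane curves and determinantal surfaces}
A hypersurface of degree $a$ is \emph{determinantal} if its equation is the determinant of an $a\times a$ matrix of linear forms. Every smooth plane curve is determinantal, by a theorem of Dixon, see~\cite[\S3]{Be}. The general determinantal surface in $\P^3$ is smooth, because the matrices of corank two have codimension four.

\begin{corollary}\label{co:hodge}
Let $a\ge3$.
\begin{enumerate}
\item For every smooth plane curve $Y$ of degree $a$, there is a projective irreducible compactification $X$ of $\C^{n}$, $n=4a-7$, such that
\[
H^n(X,\Q)\simeq H^1(Y,\Q)(4-2a)
\]
as Hodge structures. In particular $b_n(X)=(a-1)(a-2)$.
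\item For every smooth determinantal surface $Y\subset\P^3$ of degree $a$, there is a projective irreducible compactification $X$ of $\C^n$, $n=4a-8$, such that $H^n(X,\Q)$ and $H^2(Y,\Q)(5-2a)$ are isomorphic up to Tate summands. In particular $h^{n/2+1,\,n/2-1}(X)=\binom{a-1}{3}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write the equation of $Y$ as $\det L$, where $L$ is a matrix of linear forms in $c=3$ or $c=4$ variables. The skew matrices
\[
\begin{pmatrix}0&L\\-{}^t\!L&0\end{pmatrix}
\]
form a space $C$ of dimension $c$, with $N=2a$ and $Y_C=Y$. It has an isotropic subspace of dimension $a$. The variety $X=X_C$ is smooth by~(\ref{co:smooth}), and it compactifies an affine space by~(\ref{th:three}) or~(\ref{pr:four}).

We have $\sigma(C)=q^N+q^c-1+(q^2-1)(q-1)[Y]$. By~(\ref{pr:count}),
\[
[\GL_2]\,\bigl([X]-q^{N-c-1}[Y]\bigr)\in\Z[q].
\]
We read this relation in the Grothendieck group of polarizable rational Hodge structures. By semisimplicity, this group is a free $\Z[q^{\pm1}]$-module on the simple Hodge structures taken up to twist. Hence $H^*(X,\Q)$ and $H^*(Y,\Q)(c+1-N)$ agree up to Tate summands, and we take the parts of weight $n$.
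\end{proof}

An isogeny class contains only countably many Jacobians. By the Torelli theorem, the irreducible compactifications of $\C^{4a-7}$ therefore depend on at least $a(a+3)/2-8$ moduli when $a\ge4$.

\appendix

\section{Gorenstein trees of lines}

We prove the result on curves used in~(\ref{pr:cone}).

\begin{lemma}\label{le:tree}
Let $Z$ be a connected reduced Gorenstein curve which is a union of $d$ lines in a projective space, and let $m_p$ be the number of these lines through a point $p\in Z$. Assume that the dualizing sheaf of $Z$ has the same degree on every line, and that $\sum_p(m_p-1)=d-1$. Then all the lines pass through one point.
\end{lemma}

\begin{proof}
Near a singular point $p$, the curve $Z$ is an affine cone with a Gorenstein graded ring. Its dualizing module has a homogeneous generator. Viewed as a meromorphic form, this generator restricts to $c_j\,t_j^{-\gamma_p}\,dt_j$ on the $j$-th line through $p$, where $t_j$ is a linear coordinate and the exponent $\gamma_p$ does not depend on $j$. No $c_j$ is zero, since we have a generator. We have $\gamma_p\ge1$, since the dualizing module at a singular point strictly contains the regular forms on the normalization.

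The degree of the dualizing sheaf on a line $\ell$ is $-2+\sum_{p\in\ell}\gamma_p$. So the sum $\sum_{p\in\ell}\gamma_p$ has the same value $\gamma$ for all the lines.

Consider the graph whose vertices are the lines and the singular points, and whose edges are the incidences. It is connected. By assumption it has one more vertex than it has edges, so it is a tree. Suppose that there are at least two singular points. Choose two of them at maximal distance, and let $p$ be one of the two. Exactly one line through $p$ contains another singular point, and this line gives $\gamma>\gamma_p$. Any other line through $p$ gives $\gamma=\gamma_p$. This contradiction shows that there is at most one singular point.
\end{proof}

\end{document}
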